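\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\leaves}{\mathrm{leaves}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\jump}{\mathrm{jump}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Substring Range Reporting by Scanning Sorted Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bille and G{\o}rtz solved substring range reporting in optimal query time by combining a suffix tree with optimal data structures for range reporting in one and two dimensions. We give a direct proof of their theorem with the following features.
\begin{itemize}
\item It needs no two-dimensional data structure. We split the occurrences of a pattern of length $m$ into $O(\sqrt m)$ precomputed sorted lists, search each list in $O(\sqrt m)$ time, and scan.
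\item It imports only suffix trees, perfect hashing, and the computation of the most significant bit of a word.
\item It keeps the original query and preprocessing times, and uses $O(n\log^\varepsilon n)$ words for a string of length $n$ regardless of the range of the labels.
\end{itemize}
\end{abstract}

\section{Introduction}
Let $S$ be a string of length $n$ in which every position carries an integer \emph{label} from $[0,u]$. The \emph{substring range reporting problem} asks for an index of $S$ that, given a pattern $P$ of length $m$ and an interval $[a,b]\subseteq[0,u]$, lists the positions where an occurrence of $P$ starts and whose label lies in $[a,b]$. We write $\occ$ for the number of these positions. Bille and G{\o}rtz~\cite{BG} introduced the problem and showed that $O(m+\occ)$ query time is possible in near-linear space. This paper gives a simpler proof of their result.

\subsection{Substring Range Reporting}
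We work on a word RAM with multiplication and division. Words have $w=\Theta(\log(n+u))$ bits, and space is measured in words unless we say otherwise. This is the model of~\cite{BG}, with the requirement that a word can hold a position made explicit. We may assume that $n,u,w\ge2$ and that a position, a character, or a label fits in one word. Logarithms are binary.

\paragraph{Previous results}
The occurrences of $P$ form an interval in the lexicographic order of the suffixes, so a query is a rectangle in a two-dimensional point set. M\"akinen and Navarro~\cite{MN} used this view for the case where labels are positions. With the range reporting structure of Alstrup, Brodal, and Rauhe~\cite{ABR00}, it gives query time $O(m+\log\log u+\occ)$. Bille and G{\o}rtz observed that long patterns absorb the middle term. For short patterns they store a constant-time one-dimensional structure~\cite{ABR01,MPP} at each node near the root of the suffix tree. Their index takes $O(n(\log^\varepsilon n+\log\log u))$ space. Later work on counting over small alphabets~\cite{GG} and on faster construction~\cite{GHN} also relies on two-dimensional structures.

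The argument in~\cite{BG} is short because most of the work is done inside the two range reporting results. The simplest proof of the two-dimensional one that we know is due to Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP}. It combines a range tree, compressed through succinct rank structures, with succinct range minimum structures and a succinct predecessor index. Large labels require a further reduction to rank space.

\paragraph{Our results}
We prove the main theorem of~\cite{BG} in the following form, which omits the $n\log\log u$ term from the space.

\begin{theorem}\label{thm:main}
Fix constants $\varepsilon,\delta>0$. A string of length $n$ with labels in $[0,u]$ has an index of $O(n\log^\varepsilon n)$ words that answers substring range reporting queries in $O(m+\occ)$ worst-case time. The index can be built in $O(n(\log n+\log^\delta u))$ expected time.
\end{theorem}

The new step is Lemma~\ref{lem:groups}. It assigns a \emph{group} of positions to every suffix tree node, so that each position is in $O(\log n)$ groups and the leaves below a node of depth $d\ge1$ split into $O(\sqrt d)$ groups. Once the groups are sorted by label, a query only has to find one matching entry in each of these lists and scan outwards from it. This removes the range tree, the range minimum structures, and the reduction to rank space. We also need no succinct rank structure, and one kind of hash table serves all searches in the lists.

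The other ingredients are adaptations of known ideas, and we prove them in the form we need. Merging the subtrees that hang off a heavy path goes back at least to Cole, Gottlieb, and Lewenstein~\cite{CGL}. The compression of the lists follows the skip pointers of Chazelle~\cite{Chazelle} and Chan et al.~\cite{CLP}. The prefix table, and its use for range queries, follow~\cite{ABR01,MPP,BBPV}. The search among samples is that of Willard's y-fast trie~\cite{Willard}. The idea of letting a long pattern pay for a slower search comes from~\cite{BG}.

\subsection{Applications}
Bille and G{\o}rtz reduce position-restricted substring searching, indexing substrings with intervals, and indexing substrings with gaps to substring range reporting with $u=n$. Their reductions use the index as a black box, so they apply to ours unchanged.

\section{Basic Concepts}
Throughout, $\gamma=\min(\varepsilon,\delta,1)$ and $B=\lceil w^{\gamma/2}\rceil$. Thus $B\ge2$, and every fixed power of $\log w$ is $O(B)$.

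\subsection{Strings and Suffix Trees}
Append a unique end marker to $S$, and let $T$ be the compacted trie of the suffixes starting at positions $1,\dots,n$. We identify each leaf with its position and write $\leaves(v)$ for the set of leaves below node $v$. The \emph{depth} of $v$ counts the edges from the root, and a node is regarded as its own ancestor. The tree $T$ has $O(n)$ nodes, and every internal node other than the root has at least two children.

With hashed child pointers, $T$ takes $O(n)$ space and can be built in $O(n\log n)$ expected time~\cite{Gusfield,FKS}. In $O(m)$ time we can then either determine that $P$ does not occur or find its \emph{locus}, a node $v$ of depth at most $m$ such that $\leaves(v)$ is the set of occurrences of $P$.

Join each internal node to one child with the largest number of leaves. This partitions $T$ into \emph{heavy paths}~\cite{ST}. Leaving a heavy path at least halves the number of leaves, so a path from the root to a leaf meets at most $1+\log n$ heavy paths.

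\subsection{Hashing and Jumps}
We view labels as strings of $w$ bits. The longest common prefix of two labels can be found in constant time from the most significant bit of their exclusive or~\cite{FW}.

Given $N$ distinct keys of $O(w)$ bits with values in $[1,n]$, we can build in $O(N)$ expected time a \emph{hash table} of $O(N\log(nN)+w)$ bits that returns the value of any key in constant worst-case time. On an input that is not a key, it returns nothing or an arbitrary stored value. To obtain it, draw universal hash functions~\cite{DHKP} until one gives the keys distinct fingerprints of $O(\log N)$ bits, and store the fingerprints and values in a perfect hash table~\cite{FKS}.

For an integer $i>0$, let $\jump(i)$ be the result of setting the lowest nonzero base-$B$ digit of $i$ to zero. The jump from $i$ \emph{crosses} $t$ if $\jump(i)<t\le i$.

\begin{lemma}\label{lem:jump}
Among integers of size $O(w)$, every $i$ reaches $0$ in $O(1)$ jumps. Every $t$ is crossed by $O(B)$ jumps, and these can be listed in $O(B)$ time.
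\end{lemma}
\begin{proof}
The integers have $O(1)$ digits, and each jump clears one. A jump that clears the digit of weight $B^j$ and crosses $t$ starts at one of the $B$ multiples of $B^j$ in $[t,t+B^{j+1})$.
\end{proof}

\subsection{Prefix Search}
Let $y_1\le\dots\le y_\ell$ be labels, $1\le\ell\le n$, each accessible in constant time. The indices $i$ for which a bit string $x$ is a prefix of $y_i$ form an interval. If it is nonempty, we call its ends $\first(x)$ and $\last(x)$.

\begin{lemma}\label{lem:prefix}
In $O(\ell B)$ expected time we can build a \emph{prefix table} of $O(\ell B\log n\log w+w)$ bits that, given $x$, finds $\first(x)$ and $\last(x)$ in constant time or reports that they do not exist.
\end{lemma}
\begin{proof}
We treat $\first$, as $\last$ is symmetric. For $i\ge2$, let $t_i$ be one more than the length of the longest common prefix of $y_{i-1}$ and $y_i$. A prefix $x$ of $y_i$ has $\first(x)=i$ exactly when $|x|\ge t_i$. For each $k\le w$ whose jump crosses $t_i$, put the length-$k$ prefix of $y_i$ in a hash table with value $i$. Every key $x$ gets the value $\first(x)$, so the keys are distinct. By Lemma~\ref{lem:jump} there are $O(\ell B)$ keys, which gives the stated time and space.

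If the query $x$ is a prefix of $y_1$, return $1$. Otherwise look up the $O(1)$ nonempty prefixes of $x$ of lengths $|x|,\jump(|x|),\jump(\jump(|x|)),\dots$. Accept a returned value $i$ if $x$ is a prefix of $y_i$ but not of $y_{i-1}$. An accepted value is clearly correct. Conversely, if $\first(x)=i\ge2$, then $|x|\ge t_i>0$. Hence one of the jumps leading from $|x|$ to $0$ crosses $t_i$, and the corresponding lookup returns $i$.
\end{proof}

\section{Substring Range Reporting}
We prove Theorem~\ref{thm:main} by defining the groups, storing them as sorted lists, and searching the lists.

\subsection{Groups}
For a depth $d$, define
\[
\nxt(d)=
\begin{cases}
\infty & \text{if $d$ is $0$ or a power of $4$ (including $1$),}\\
(\sqrt d+1)^2 & \text{if $d$ is any other square,}\\
d+1 & \text{otherwise.}
\end{cases}
\]
For instance, starting at $23$ we visit $23,24,25,36,49,64,\infty$. There is no square strictly between $d$ and a finite $\nxt(d)$, so
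\begin{equation}\label{eq:nest}
d<e<\nxt(d)\quad\Longrightarrow\quad \nxt(e)\le\nxt(d).
\end{equation}
For a node $v$ of depth $d$, let $\nxt(v)$ be the node of depth $\nxt(d)$ on the heavy path of $v$, if there is one. The \emph{group} of $v$ is
\[
G(v)=\leaves(v)\setminus\leaves(\nxt(v)),
\]
where nothing is removed if $\nxt(v)$ does not exist. The group of the root contains all positions. No group is empty, since $v$ has a second child whenever $\nxt(v)$ exists.

\begin{lemma}\label{lem:groups}
The groups have the following properties.
\begin{enumerate}[(i)]
\item If $v$ has depth $d$, then $\leaves(v)$ is the disjoint union of the groups of $v,\nxt(v),\nxt(\nxt(v)),\dots$. These are $O(1+\sqrt d)$ nodes, each of depth at most $4d$.
\item Every position belongs to the groups of $O(\log n)$ nodes.
\item If $v'$ is an ancestor of $v$ and their groups intersect, then $G(v)\subseteq G(v')$.
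\end{enumerate}
\end{lemma}
\begin{proof}
(i) The partition is immediate from the definition, and for $d=0$ it has one part. Let $d\ge1$ and $s=\lceil\sqrt d\,\rceil$. Fewer than $2s$ steps lead from depth $d$ to $s^2$. There is a power of two in $[s,2s)$, so fewer than $s$ further steps lead to the least power of $4$ that is at least $d$. This depth is less than $4d$, and the sequence ends there at the latest.

(ii) Only ancestors of $p$ can have $p$ in their group, and $O(\log n)$ of them have depth $0$ or a power of $4$. To count the others, consider one of the at most $1+\log n$ heavy paths containing an ancestor of $p$. Let $e$ be the depth of the deepest such ancestor on it. A node of depth $d$ on this path has $p$ in its group only if $d\le e<\nxt(d)$. For finite $\nxt(d)$, this forces $d=e$ or $d=\lfloor\sqrt e\rfloor^2$.

(iii) We may assume that $v\ne v'$ and that $z=\nxt(v')$ exists. We must show that $G(v)$ avoids $\leaves(z)$. Since the groups intersect, $v$ is not in the subtree of $z$. If $v$ is not an ancestor of $z$ either, their subtrees are disjoint. Otherwise $v$ lies strictly between $v'$ and $z$ on their heavy path. By~\eqref{eq:nest}, $\nxt(v)$ then exists and is an ancestor of $z$.
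\end{proof}

\subsection{The Data Structure}
Let $L_v$ be the list of the positions in $G(v)$, sorted by label with ties broken by position. Call a node \emph{shallow} if its depth is less than $\log^2w$, and \emph{deep} otherwise. The index has three parts.
\begin{itemize}
\item The array of labels and the suffix tree $T$, with the depth and the pointer $\nxt(v)$ at each node $v$.
\item The lists $L_v$, encoded as in Lemma~\ref{lem:lists} below.
\item For each shallow node $v$, a prefix table on all labels of $L_v$. For each deep node $v$ with $|L_v|\ge w$, a prefix table on every $w$th label of $L_v$. We call these labels \emph{samples}.
\end{itemize}
By Lemma~\ref{lem:groups}(ii), the lists have total length $O(n\log n)$. We save space by expressing each list relative to a longer one.

\begin{lemma}\label{lem:lists}
The lists can be stored in $O(n)$ words plus $O(nB\log n)$ bits so that any entry $L_v[k]$ can be read in constant time. The encoding can be built in $O(n\log n)$ time.
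\end{lemma}
\begin{proof}
For a position $p$, let $v_0,\dots,v_h$ be the nodes whose groups contain $p$, in order from the root $v_0$. We call this the \emph{chain} of $p$. By Lemma~\ref{lem:groups}, $h=O(\log n)=O(w)$, and $v_0,\dots,v_i$ are exactly the ancestors of $v_i$ whose groups contain $G(v_i)$. Hence, for $i\ge1$, the node $\rf(v_i)=v_{\jump(i)}$ depends only on $v_i$ and not on $p$.

The list of the root is stored explicitly. Every other list $L_v$ is a subsequence of $L_{\rf(v)}$, and we store $\rf(v)$ and the increasing sequence of the indices of its entries in $L_{\rf(v)}$. To read an entry, follow these indices to the root. This takes $O(1)$ steps by Lemma~\ref{lem:jump}.

Let $\ell=|L_v|$ and $r=|L_{\rf(v)}|$. Cut the sequence of indices into blocks of $w$ entries, the last possibly shorter. Suppose block $j$ spans $r_j$ integers from its first index to its last. Store each of its indices as a difference from the first, in $\lceil\log r_j\rceil$ bits. A header of $O(1)$ words holds the first index, this width, and the address of the differences, which gives constant-time access. Over all lists, the headers take $O(n+n\log n/w)=O(n)$ words. Since $\sum_j r_j\le r$, the average of $r_j$ over the $\ell$ entries is at most $wr/\ell$. By concavity of the logarithm, the differences take at most $1+\log w+\log(r/\ell)$ bits per entry on average.

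Charge this amount to each position in $L_v$. Fix a position with chain $v_0,\dots,v_h$, and put $\ell_i=|G(v_i)|$, so that $n=\ell_0\ge\dots\ge\ell_h\ge1$. The terms $1+\log w$ contribute $O(B\log n)$ to its charge. By Lemma~\ref{lem:jump}, the remaining terms contribute
\[
\sum_{i=1}^h\log\frac{\ell_{\jump(i)}}{\ell_i}
=\sum_{i=1}^h\ \sum_{\jump(i)<t\le i}\log\frac{\ell_{t-1}}{\ell_t}
\le O(B)\sum_{t=1}^h\log\frac{\ell_{t-1}}{\ell_t}
=O(B\log n).
\]

For the construction, note that $G(v)$ is the difference of two intervals in the left-to-right order of the leaves, so it can be listed in $O(|G(v)|)$ time. Listing the groups in preorder yields all chains. Now take the positions in sorted order. Append each one to the lists along its chain, and record for every $v_i$ with $i\ge1$ the index that the position received in $L_{\rf(v_i)}$. Sorting takes $O(n\log n)$ time, and the rest is linear in the total length of the lists.
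\end{proof}

It remains to account for the prefix tables. Nodes of equal depth have disjoint groups, so the shallow lists contain $O(n\log^2w)$ labels in total. The deep lists contain $O(n\log n/w)=O(n)$ samples. By Lemma~\ref{lem:prefix}, the tables take $O(n)$ words plus $O(nB\log^3w\log n)$ bits, and are built in $O(nB\log^2w)$ expected time.

Since $B\log^3w=O(w^\gamma)$, the whole index occupies $O(n)$ words plus $O(nw^\gamma\log n)$ bits. As $w\ge\log n$ and $\gamma\le1$, the number of words is
\[
O(n+nw^{\gamma-1}\log n)=O(n\log^\gamma n)=O(n\log^\varepsilon n).
\]
The expected preprocessing time is $O(n\log n+nw^\gamma)=O(n(\log n+\log^\delta u))$.

\subsection{Substring Range Queries}
Given $P$ and $[a,b]$, we find the locus of $P$, and stop if there is none. We then visit the locus and the nodes reached from it by $\nxt$ pointers. By Lemma~\ref{lem:groups}(i), their lists partition the occurrences of $P$.

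Consider a visited node $v$, and let $y_1\le\dots\le y_\ell$ be the labels of $L_v$. The entries with labels in $[a,b]$ are consecutive. Once we know one of them, we can report them all in constant time each by scanning in both directions. We find such an entry, or learn that there is none, as follows.

\begin{enumerate}[(i)]
\item \emph{The node $v$ is shallow.} If $a=b$, compute $\first(a)$. Otherwise let $z$ be the longest common prefix of $a$ and $b$. Then $a$ starts with $z0$, $b$ starts with $z1$, and every label in $[a,b]$ starts with one of the two. If some $y_i\in[a,b]$ starts with $z0$, then $a\le y_i\le y_{\last(z0)}<b$. If it starts with $z1$, then $a<y_{\first(z1)}\le y_i\le b$. So it suffices to test the entries $\last(z0)$ and $\first(z1)$, where they exist. This takes constant time.

\item \emph{The node $v$ is deep.} We first compute the number $j$ of samples smaller than $a$, which is $0$ if there are no samples. Using the prefix table and binary search on the length, find the longest prefix $x$ of $a$ that is a prefix of some sample. If $x=a$, then $j=\first(x)-1$. Otherwise all samples starting with $x$ differ from $a$ in the following bit. Hence $j=\first(x)-1$ if this bit of $a$ is $0$, and $j=\last(x)$ if it is $1$.

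The first label that is at least $a$, if any, is among $y_{jw+1},\dots,y_{\min((j+1)w,\ell)}$. We find it by binary search and compare it with $b$. Both searches take $O(\log w)$ time. Because $v$ is deep, $\log w$ is at most the square root of its depth.
\end{enumerate}

The locus has depth at most $m$. By Lemma~\ref{lem:groups}(i), we therefore visit $O(\sqrt m)$ nodes, each of depth at most $4m$, and each search takes $O(\sqrt m)$ time. The searches thus cost $O(m)$ in total, and the scans cost $O(\sqrt m+\occ)$. Together with the bounds on space and preprocessing above, this proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}
\small
\bibitem{ABR00} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. New data structures for orthogonal range searching. In \emph{Proc. 41st FOCS}, 2000.

\bibitem{ABR01} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. Optimal static range reporting in one dimension. In \emph{Proc. 33rd STOC}, 2001.

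\bibitem{BBPV} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Fast prefix search in little space, with applications. In \emph{Proc. 18th ESA}, 2010. arXiv:1804.04720.

\bibitem{BG} P.~Bille and I.~L. G{\o}rtz. Substring range reporting. arXiv:1108.3683, 2011. Extended abstract in \emph{Proc. 22nd CPM}, 2011.

\bibitem{CLP} T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In \emph{Proc. 27th SoCG}, 2011. arXiv:1103.5510.

\bibitem{Chazelle} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3):427--462, 1988.

\bibitem{CGL} R.~Cole, L.-A. Gottlieb, and M.~Lewenstein. Dictionary matching and indexing with errors and don't cares. In \emph{Proc. 36th STOC}, 2004.

\bibitem{DHKP} M.~Dietzfelbinger, T.~Hagerup, J.~Katajainen, and M.~Penttonen. A reliable randomized algorithm for the closest-pair problem. \emph{J. Algorithms}, 25(1):19--51, 1997.

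\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3):538--544, 1984.

\bibitem{FW} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.}, 47(3):424--436, 1993.

\bibitem{GG} T.~Gagie and P.~Gawrychowski. Linear-space substring range counting over polylogarithmic alphabets. arXiv:1202.3208, 2012.

\bibitem{GHN} Y.~Gao, M.~He, and Y.~Nekrich. Fast preprocessing for optimal orthogonal range reporting and range successor with applications to text indexing. In \emph{Proc. 28th ESA}, 2020. arXiv:2006.11978.

\bibitem{Gusfield} D.~Gusfield. \emph{Algorithms on Strings, Trees, and Sequences}. Cambridge University Press, 1997.

\bibitem{MN} V.~M\"akinen and G.~Navarro. Position-restricted substring searching. In \emph{Proc. 7th LATIN}, 2006.

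\bibitem{MPP} C.~W. Mortensen, R.~Pagh, and M.~P\u{a}tra\c{s}cu. On dynamic range reporting in one dimension. In \emph{Proc. 37th STOC}, 2005. arXiv:cs/0502032.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\bibitem{Willard} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inform. Process. Lett.}, 17(2):81--84, 1983.
\end{thebibliography}

\end{document}
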